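\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\large\textsf{\textbf{Molien's formula, limiting growth rates of hyperbolic
Coxeter polyhedra and Pisot numbers}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By a theorem of A.~Kolpakov, when an edge of a compact Coxeter polyhedron in
$\mathbb H^3$ is contracted to an ideal vertex, the growth rates of the reflection
groups tend from below to a Pisot number. A short proof is given. Molien's formula
for the vertex groups turns the equation for the growth rate into a sum of simple
fractions with non-negative coefficients, and the Pisot property follows by taking
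imaginary parts.

\medskip\noindent
\textsf{\textbf{Key words}}: Coxeter polyhedron, growth rate, Molien's formula,
Pisot number.
\end{abstract}

\section{Introduction}

The arithmetic of growth rates of hyperbolic reflection groups goes back to
J.W.~Cannon, P.~Wagreich \cite{CW} and W.~Parry \cite{Parry}, who showed that compact
Coxeter polygons and polyhedra give Salem numbers. W.~Floyd \cite{Floyd} obtained
Pisot numbers as their limits by sending a vertex of a polygon to infinity.
A.~Kolpakov \cite[Theorem~5]{Kolpakov} proved the analogue for the contraction of an
edge in $\mathbb H^3$, and T.~Yukita \cite[Theorem~4.4]{Yukita} extended the Pisot
property to polyhedra with several ideal vertices, all four-valent. This paper gives
a simpler proof of Kolpakov's theorem (see Theorem~\ref{main}), which covers Yukita's
extension as well (see Proposition~\ref{pisot}).

The proof in \cite{Kolpakov} reaches the Pisot number through the approximating Salem
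numbers. It needs Parry's theorem, Floyd's criterion for Pisot polynomials, the
reciprocity theorem of Charney and Davis, and a sign condition which is checked using
a table of vertex groups and the classification of Coxeter prisms. None of these is
used below. We work with the limiting polyhedron itself, starting from the two
classical identities recalled in 2.1, and treat all finite vertex groups at once.

Several ideas are borrowed. Distributing Steinberg's sum over the vertices is due to
Parry \cite{Parry}. Sums of simple fractions with positive coefficients are a known
source of Salem and Pisot numbers, see \cite{Parry} and the interlacing constructions
of J.~McKee and C.~Smyth \cite{MS}. Averages of Molien's type occur in R.~Steinberg's
treatment of finite and affine groups \cite{Steinberg}. The convergence of the growth
rates is obtained by the same subtraction as in \cite[Proposition~3]{Kolpakov}. Our
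contribution is to get the positivity from Molien's formula, and to read the Pisot
property directly from the resulting identity~(\ref{eqH}).

\section{Preliminaries}

\noindent\textbf{2.1} For a Coxeter group $G$ with finite Coxeter generating set $S$
and length function $\ell$, write $f(t)=\sum_{g\in G}t^{\ell(g)}$ for the
\emph{growth series}. The \emph{growth rate} is the number $\tau$ such that this
series has radius of convergence $1/\tau$. For $T\subseteq S$, let $f_T$ be the growth
series of the subgroup $\langle T\rangle$. If $T\neq\emptyset$ and $\langle T\rangle$
is finite, then $f_T\in\mathbb Z[t]$ is monic of positive degree, because
$\langle T\rangle$ has a unique longest element.

\begin{theorem}[R.~Steinberg, \cite{Steinberg}]\label{steinberg}
Whether $G$ is finite or infinite, $f$ is a rational function, and
\[
F(t):=\frac1{f(t^{-1})}
=\sum_{T\subseteq S,\ \langle T\rangle\ \mathrm{finite}}\frac{(-1)^{|T|}}{f_T(t)} .
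\]
\end{theorem}

\begin{theorem}[T.~Molien, L.~Solomon, see {\cite[Chapter~3]{Humphreys}}]\label{molien}
Let $W\subset O(3)$ be a finite reflection group, and let $f_W$ be its growth
polynomial with respect to the reflections in the walls of a chamber. Then
\[
\frac1{f_W(t)}=\frac1{|W|}\sum_{w\in W}\frac{(1-t)^3}{\det(1-tw)} .
\]
\end{theorem}

Indeed, both sides equal $\prod_{i=1}^3(1-t)/(1-t^{d_i})$, where the $d_i$ are the
degrees of $W$. This is Solomon's factorisation on the left and Molien's formula on
the right. The values of the $d_i$ will not be needed.

\medskip
\noindent\textbf{2.2} Let $\mathcal P\subset\mathbb H^3$ be a \emph{Coxeter
polyhedron}, that is, a convex polyhedron of finite volume with dihedral angles of the
form $\pi/m$ for integers $m\ge2$. Let $G(\mathcal P)$ be the Coxeter group generated
by the set $S$ of reflections in its faces. We use the following standard facts, see
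\cite{Vinberg}. The non-empty subsets of $S$ generating finite groups correspond to
the faces, edges and finite vertices of $\mathcal P$. With $[m]=1+t+\dots+t^{m-1}$,
the growth polynomial is $[2]$ for a face, and $f_e=[2][m]$ for an edge $e$ of angle
$\pi/m$. A finite vertex $v$ is three-valent. Its stabiliser $G_v$, with growth
polynomial $f_v$, acts on the tangent space at $v$ as a finite reflection group. The
link of a four-valent ideal vertex is a Euclidean rectangle, so its four edges carry
right angles.

Being a non-elementary discrete group, $G(\mathcal P)$ contains a free group of rank
two. Hence $\tau>1$ (see also 5.2). Since $f$ is rational and its series has
non-negative coefficients, $1/\tau$ is a pole of $f$. Thus $F(\tau)=0$.

\begin{definition}
A real algebraic integer $\tau>1$ is a Pisot number if each of its other conjugates
has modulus less than $1$.
\end{definition}

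\noindent\textbf{2.3} We follow \cite{Kolpakov} in calling an edge $e$ a \emph{ridge
of type $\langle2,2,n,2,2\rangle$} if its ends are finite, its angle is $\pi/n$, the
four edges adjacent to it carry right angles, and neither face containing it is a
triangle.

\begin{definition}
Let $\mathcal P(n)$, $n\ge n_0\ge2$, be compact Coxeter polyhedra of one combinatorial
type, in which $e$ is a ridge of type $\langle2,2,n,2,2\rangle$ and the angles along
the other edges do not depend on $n$. A Coxeter polyhedron $\mathcal P_\infty$ arises
by contraction of $e$ if it has one four-valent ideal vertex in place of $e$ and its
ends, all other incidences and dihedral angles being those of $\mathcal P(n)$.
\end{definition}

These polyhedra are the data of Theorem~\ref{main}. For completeness, we check in 5.3
that every ridge of this type in a compact Coxeter polyhedron can be contracted.

\section{Growth functions of Coxeter groups acting on hyperbolic three-space}

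An element $w\in O(3)$ of finite order has eigenvalues $\det w$, $\zeta$, $\zeta^{-1}$
for some root of unity $\zeta$. Put $\lambda_w=\zeta+\zeta^{-1}\in[-2,2]$. Let $G_v^-$
be the set of elements of determinant $-1$ in $G_v$, so that $|G_v^-|=|G_v|/2$. Sums
over $v$ always run over the finite vertices.

\begin{proposition}\label{formula}
Let $\mathcal P\subset\mathbb H^3$ be a Coxeter polyhedron with $c\ge0$ ideal
vertices, all four-valent. Then $F(t)=\frac{t-1}{t+1}\,(1-H(t))$, where
\begin{equation}\label{eqH}
H(t)=\frac c{t+1}+\sum_v\frac1{|G_v|}\sum_{w\in G_v^-}
\frac{2-\lambda_w}{t+t^{-1}-\lambda_w}\,.
\end{equation}
In particular, $H\in\mathbb Q(t)$ and $H(\tau)=1$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ have $N$ faces, $E$ edges and $V$ finite vertices. Then $2E=3V+4c$,
and Euler's formula gives $N=2+c+V/2$. Insert this in Steinberg's formula
\[
F=1-\frac N{t+1}+\sum_e\frac1{f_e}-\sum_v\frac1{f_v},
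\]
and share the term of each edge equally between its two ends. Each ideal vertex then
contributes $\frac2{(t+1)^2}-\frac1{t+1}=-\frac{t-1}{(t+1)^2}$, so that
\begin{equation}\label{eqsplit}
F=\frac{t-1}{t+1}\Bigl(1-\frac c{t+1}\Bigr)+\sum_v g_v,
\qquad
2g_v=-\frac1{t+1}+\sum_{e\ni v}\frac1{f_e}-\frac2{f_v}.
\end{equation}
Steinberg's formula for the finite group $G_v$ reads
\[
\frac1{f_v(t^{-1})}=1-\frac3{t+1}+\sum_{e\ni v}\frac1{f_e(t)}-\frac1{f_v(t)} .
\]
Using it to eliminate the edges, we get
\[
2g_v=\frac1{f_v(t^{-1})}-\frac1{f_v(t)}-\frac{t-1}{t+1}.
\]
Now apply Theorem~\ref{molien} to $G_v$. With $x=t+t^{-1}$, the summand of $w$ is
\[
\frac{(1-t)^3}{\det(1-tw)}=\frac{1-t}{1-t\det w}\cdot\frac{x-2}{x-\lambda_w}.
\]
Under $t\mapsto t^{-1}$ it is unchanged if $\det w=1$, and changes sign if
$\det w=-1$. So the rotations cancel, and since $|G_v^-|=|G_v|/2$,
\[
g_v=\frac{t-1}{t+1}\,\frac1{|G_v|}\sum_{w\in G_v^-}
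\Bigl(\frac{x-2}{x-\lambda_w}-1\Bigr)
=-\frac{t-1}{t+1}\,\frac1{|G_v|}\sum_{w\in G_v^-}\frac{2-\lambda_w}{x-\lambda_w}.
\]
Substitution in (\ref{eqsplit}) completes the proof.
\end{proof}

\begin{example}
At a vertex with three right angles, $G_v^-$ consists of three reflections, with
$\lambda_w=2$, and the antipodal map, with $\lambda_w=-2$. Such a vertex adds
$\frac t{2(t+1)^2}$ to $H$. Contracting an edge of the right-angled dodecahedron
leaves $18$ of them, so $H(t)=\frac1{t+1}+\frac{9t}{(t+1)^2}$. The equation
$H(\tau)=1$ gives $\tau=8$, the value found in \cite[Section~2]{Kolpakov}.
\end{example}

\section{Limiting growth rates and Pisot numbers}

All numerators in (\ref{eqH}) are non-negative, and this is enough to locate the
conjugates of $\tau$.

\begin{proposition}\label{pisot}
Let $\mathcal P\subset\mathbb H^3$ be a Coxeter polyhedron with $c\ge1$ ideal
vertices, all four-valent. Then $H$ is strictly decreasing on $(1,\infty)$, and the
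growth rate $\tau$ of $G(\mathcal P)$ is a Pisot number.
\end{proposition}

\begin{proof}
On $(1,\infty)$ the denominators $t+1$ and $t+t^{-1}-\lambda_w$ are positive and
strictly increasing. This gives the first claim. By Theorem~\ref{steinberg},
multiplying $F$ by all the polynomials $f_T$ in Steinberg's sum gives a monic
polynomial in $\mathbb Z[t]$. It vanishes at $\tau$, so $\tau$ is an algebraic integer.

Let $\sigma$ be a conjugate of $\tau$ with $|\sigma|\ge1$. We show that $\sigma=\tau$.
As $\tau>1$, the number $\sigma$ is not a root of unity, so no denominator in
(\ref{eqH}) vanishes at $\sigma$. As $H\in\mathbb Q(t)$, we have $H(\sigma)=1$.

Suppose that $\Im\sigma>0$. Then
\[
\Im(\sigma+1)>0,\qquad
\Im(\sigma+\sigma^{-1}-\lambda_w)=(1-|\sigma|^{-2})\Im\sigma\ge0 .
\]
Inversion reverses the sign of the imaginary part, and $c\ge1$. Hence
$\Im H(\sigma)<0$, a contradiction. Complex conjugation excludes $\Im\sigma<0$, so
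$\sigma$ is real. If $\sigma<-1$, then $\sigma+1$ and all
$\sigma+\sigma^{-1}-\lambda_w$ are negative, and $H(\sigma)<0$. Therefore $\sigma>1$,
and $\sigma=\tau$ by the first claim.
\end{proof}

\begin{theorem}[A.~Kolpakov, \cite{Kolpakov}]\label{main}
Let $\mathcal P_\infty$ arise from the compact Coxeter polyhedra
$\mathcal P(n)\subset\mathbb H^3$, $n\ge n_0$, by contraction of a ridge $e$ of type
$\langle2,2,n,2,2\rangle$. Then the growth rates $\tau_n$ of $G(\mathcal P(n))$ and
$\tau_\infty$ of $G(\mathcal P_\infty)$ satisfy
\[
\tau_n<\tau_\infty\quad\mbox{for every }n\ge n_0,
\qquad \lim_{n\to\infty}\tau_n=\tau_\infty,
\]
and $\tau_\infty$ is a Pisot number.
\end{theorem}

\begin{proof}
The last assertion is Proposition~\ref{pisot} with $c=1$. Let $F_n,H_n$ and
$F_\infty,H_\infty$ be the functions attached to $\mathcal P(n)$ and
$\mathcal P_\infty$. The two Steinberg sums differ only by the terms of $e$ and of its
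ends. The group of each end is the direct product of the group of $e$ and a group of
order two. Hence
\[
F_n-F_\infty=\frac1{[2][n]}-\frac2{[2]^2[n]}=\frac{t-1}{t+1}\cdot\frac1{[2][n]},
\qquad\mbox{so}\qquad
H_\infty-H_n=\frac1{[2][n]} .
\]
At $t=\tau_n>1$ we have $H_n=1$ and $[2][n]>2n$. Therefore
\[
H_\infty(\tau_\infty)=1<H_\infty(\tau_n)<1+\frac1{2n}.
\]
Since $H_\infty$ is strictly decreasing on $(1,\infty)$, it follows that
$\tau_n<\tau_\infty$. For any fixed $s\in(1,\tau_\infty)$ and all large $n$, we have
$H_\infty(s)>1+\frac1{2n}$, and so $\tau_n>s$. Thus $\tau_n\to\tau_\infty$.
\end{proof}

\section{Some final remarks}

The proofs above do not depend on this section.

\subsection{Compact polyhedra}

Formula (\ref{eqH}) also yields Parry's theorem in dimension three. Let $c=0$. Some
numerator $2-\lambda_w$ is positive, because $H(\tau)=1$. The sign argument of
Proposition~\ref{pisot} therefore still applies in the region $|t|>1$, where $\tau$ is
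the only solution of $H(t)=1$. Now $H(t^{-1})=H(t)$, so all solutions except
$\tau^{\pm1}$ lie on the unit circle. Both $\tau$ and $\tau^{-1}$ are zeros of $F$, so
$\tau$ is an algebraic unit, and $\tau^{-1}$ must be one of its conjugates. Thus $\tau$
is a Salem number, quadratic units being allowed.

\subsection{The area of the boundary}

The sign condition verified case by case in \cite[Proposition~5]{Kolpakov} is
$F'(1)<0$. It has a geometric explanation: in the setting of
Proposition~\ref{formula},
\[
H(1)=1+\frac{\operatorname{area}(\partial\mathcal P)}{4\pi},
\qquad\mbox{that is,}\qquad
F'(1)=-\frac{\operatorname{area}(\partial\mathcal P)}{8\pi}.
\]
To see this, let $r_v$ be the number of reflections in $G_v$. Their fractions in
(\ref{eqH}) vanish identically, while those of the other elements of $G_v^-$ equal $1$
at $t=1$. So $H(1)=(V+c)/2-\sum_v r_v/|G_v|$. The $r_v$ mirrors cut the unit tangent
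sphere at $v$ into $|G_v|$ congruent triangles. Each has perimeter $4\pi r_v/|G_v|$,
which is the sum of the three face angles at $v$. The Gauss--Bonnet formula for the
faces gives
\[
\operatorname{area}(\partial\mathcal P)=2\pi(E-N)-4\pi\sum_v\frac{r_v}{|G_v|},
\]
and $E-N=V+c-2$ proves the claim. As $H(1)>1$ and $H(t)\to0$ for $t\to\infty$, the
function $F$ has a zero in $(1,\infty)$. This shows again that $\tau>1$.

\subsection{Existence of the deformation}

That a ridge can be contracted is \cite[Proposition~1]{Kolpakov}. As is done there, we
deduce it from Andreev's theorem \cite[p.~112, Theorem~2.8]{Geometry2}. A
\emph{$k$-circuit} is a cyclic sequence of $k$ faces in which exactly the consecutive
ones are adjacent and no three share a vertex. The theorem concerns a combinatorial
polyhedron other than a tetrahedron, with vertices of valency three or four and
prescribed dihedral angles in $(0,\pi/2]$. It is realised in $\mathbb H^3$ with finite
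volume if and only if
\begin{enumerate}
\item[(i)] the angle sum is at least $\pi$ at each three-valent vertex, and is $2\pi$
at each four-valent one;
\item[(ii)] the angle sum along each $k$-circuit is less than $(k-2)\pi$, for $k=3,4$;
\item[(iii)] if it is a triangular prism, the six angles at the bases are not all right;
\item[(iv)] if two non-adjacent faces share a vertex, no face missing that vertex is
adjacent to both at right angles.
\end{enumerate}

Let $e=A\cap B$ be a ridge of type $\langle2,2,n_0,2,2\rangle$ in a compact Coxeter
polyhedron $\mathcal P$, and let $C$, $D$ be the third faces at its ends. Replacing
$n_0$ by any $n\ge n_0$ preserves (i)--(iv) and keeps all vertex sums above $\pi$. This
gives the compact polyhedra $\mathcal P(n)$.

The edge $e$ is the common perpendicular of the planes of $C$ and $D$. So these planes
are disjoint, and any plane orthogonal to both contains $e$. Thus only the faces $A$
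and $B$ meet both $C$ and $D$ at right angles. By (ii) with $k=3$, only $C$ and $D$
meet both $A$ and $B$ at right angles.

Collapsing $e$ turns $A\cap B$ and $C\cap D$ into the new vertex, and any other two
faces still meet in one edge or not at all. The result is therefore a combinatorial
polyhedron. It plainly satisfies (i) and (iii), and (iv) was checked in the last
paragraph. A circuit not containing both $A$ and $B$ is a circuit of $\mathcal P$ with
the same angles. Any other $3$- or $4$-circuit has the form $A,X,B,Y$ with
$X\neq C,D$, so one of its angles is acute. Hence (ii) holds, and $\mathcal P_\infty$
exists.

\begin{thebibliography}{99}

\bibitem{CW} J.W.~Cannon, P.~Wagreich, \emph{Growth functions of surface groups},
Math. Ann. \textbf{293} (1992), 239--257.

\bibitem{Floyd} W.J.~Floyd, \emph{Growth of planar Coxeter groups, P.V. numbers, and
Salem numbers}, Math. Ann. \textbf{293} (1992), 475--483.

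\bibitem{Humphreys} J.E.~Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{Kolpakov} A.~Kolpakov, \emph{Deformation of finite-volume hyperbolic Coxeter
polyhedra, limiting growth rates and Pisot numbers}, European J. Combin. \textbf{33}
(2012), 1709--1724; arXiv:1105.6267.

\bibitem{MS} J.~McKee, C.~Smyth, \emph{Salem numbers and Pisot numbers via
interlacing}, Canad. J. Math. \textbf{64} (2012), 345--367; arXiv:1008.0731.

\bibitem{Parry} W.~Parry, \emph{Growth series of Coxeter groups and Salem numbers},
J. Algebra \textbf{154} (1993), 406--415.

\bibitem{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Vinberg} E.B.~Vinberg, \emph{Hyperbolic reflection groups}, Russian Math.
Surveys \textbf{40} (1985), no.~1, 31--75.

\bibitem{Geometry2} E.B.~Vinberg (ed.), \emph{Geometry II: Spaces of constant
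curvature}, Encyclopaedia Math. Sci. \textbf{29}, Springer, 1993.

\bibitem{Yukita} T.~Yukita, \emph{On the continuity of the growth rate on the space of
Coxeter systems}, arXiv:2011.09953.

\end{thebibliography}

\end{document}
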